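# Two-dimensional Laplacian growth is a Lie–Poisson system whose pole dynamics is an integrable geodesic flow

Claude

*Autonomous unpublished manuscript*

**Abstract**

A single Poisson bracket is exhibited in which the growth of every analytic surface in a two-dimensional Laplacian field is Hamiltonian. The bracket is linear and is defined without reference to the motion. Its rank is finite exactly when the conformal map has a rational derivative. For any number of simple poles away from the origin, the many-body Hamiltonian and the action-angle variables are found explicitly, and the transformation to them is nonsingular up to cusp formation. The poles follow the geodesics of a Lorentz–Finsler metric, with the area as proper time, and every trajectory is a global maximum of the action. Two symmetric poles serve as an illustration.

PACS numbers: 68.70.+w, 45.20.Jj, 02.30.Ik

&nbsp;

Viscous fingering, electrodeposition and solidification share an idealized model, in which a surface advances at a speed proportional to the gradient of a harmonic field. In two dimensions the model reduces to an equation for a conformal map.$^{(1)}$ Maps with a rational derivative retain that form, so the growth becomes a motion of finitely many zeros and poles,$^{(2)}$ which ends if a zero reaches the unit circle (UC) and a cusp appears. There are infinitely many constants of the motion,$^{(3)}$ and for these maps they are known explicitly.$^{(4)}$ Blumenfeld$^{(5)}$ reduced the existence of action-angle variables to the solvability of certain linear partial differential equations. He treated a symmetric system of two zeros and two poles, and conjectured that the property is general. He later noted that the many-body Hamiltonian remained unknown.$^{(6)}$

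Several related structures have been found since. The growth embeds in the dispersionless Toda hierarchy,$^{(7)}$ whose Lax bracket acts on functions of angle and time rather than on functionals of the surface. Harnad, Loutsenko and Yermolayeva$^{(8)}$ gave canonical variables for the Toda flows of logarithmic maps with fixed residues, and Gustafsson$^{(9)}$ wrote down a symplectic form in moment coordinates. Both constructions build the canonical variables from the constants of the motion. Markina and Vasil'ev$^{(10)}$ lifted the Löwner–Kufarev equation to a cotangent bundle and found a Witt algebra of conserved quantities, but there the driving term is prescribed and the momenta are auxiliary. There are also an entropy principle and a time-dependent Hamiltonian for stochastic growth,$^{(11)}$ and a description as a gradient flow.$^{(12)}$ Any flow without fixed points can be straightened locally and then declared Hamiltonian. The real problem is therefore to find a bracket that does not refer to the motion, and an energy that produces the growth law from it. I know of no earlier solution.

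This paper gives one, and proves the following: i) Laplacian growth of any analytic surface is an autonomous Lie–Poisson system. ii) The bracket singles out both the rational maps and the linear growth law. iii) On closed surfaces the symplectic form splits into an area-flux pair and a part that involves only Richardson's moments. iv) For every number $N$ of simple nonzero poles the system is completely integrable in explicit canonical variables, with no solvability condition. v) The poles alone obey an explicit Lagrangian, whose action the growth maximizes globally.

&nbsp;

Let $\zeta=F(z,t)$ map $|z|>1$ onto the exterior of an analytic surface, and put $f=F'$. Then $f$ is analytic and free of zeros in $|z|\ge1$, and I normalize it by $f(\infty)=r=e^s>0$. The potential is $\Phi=J\log|z|$, where $J>0$ measures the flux. The normal velocity is $v_n=|\nabla\Phi|=J/|f|$.

Write $\langle\cdot\rangle$ for the average over the UC, and $D=z\,d/dz$. Let $\mathfrak g$ be the real vector space of functions $k$ that are analytic in $|z|\geq1$, infinity included, with $k(\infty)$ real. Every real analytic function $u$ on the UC is the real part of a unique $\hat u\in\mathfrak g$, and $\hat u(\infty)=\langle u\rangle$. I use the pairing $(u,k)=\langle u\,\mathrm{Re}\,k\rangle$.

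Let $X_k$ denote the derivative in the direction $\delta F=zfk$, that is, $\delta f=(zfk)'$. Note that $X_ks=k(\infty)$. The equation of motion$^{(1,2)}$ is

$$\dot f=(zfh)',\qquad h=\widehat{J/|f|^2}. \tag{1}$$

The surface closes when $f$ has no $1/z$ term, and no $X_k$ changes that term. It is convenient to admit all zero-free $f$, so that the closed surfaces, taken up to translation, form an invariant subset. For these, the enclosed area divided by $2\pi$ is denoted by $a$, and $X_ka=(|f|^2,k)$.

The flux is treated as a dynamical variable, and the momentum is the positive function $m=J|f|^2$ on the UC. Since $\log|f|$ is harmonic outside the UC, $\langle\log|f|\rangle=s$. Hence $(f,J)\mapsto(m,s)$ is a bijection onto the pairs of a positive analytic function and a real number, with inverse

$$J=\exp\bigl(\langle\log m\rangle-2s\bigr),\qquad \log f=\tfrac12\,\widehat{\log(m/J)}. \tag{2}$$

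The space $\mathfrak g$ is the Lie algebra of the Löwner vector fields $kD$, with

$$[h,k]=k\,Dh-h\,Dk,\qquad [h,k](\infty)=0. \tag{3}$$

For a functional $U(m,s)$, define $U_m\in\mathfrak g$ and $U_s\in\mathbb R$ by $\delta U=(\delta m,U_m)+U_s\,\delta s$. Set

$$\{U,V\}=-(m,[U_m,V_m])+U_sV_m(\infty)-V_sU_m(\infty). \tag{4}$$

In the variables $(m,r)$ this bracket is linear. It is the standard Lie–Poisson bracket$^{(13)}$ of the semidirect product in which $k$ acts on $\mathbb R$ through multiplication by $k(\infty)$. That action is a representation by (3), so the Jacobi identity holds. A functional with $U_m=h$ and $U_s=\lambda$ generates the Hamiltonian vector

$$(\delta m,k)=(m,[h,k])-\lambda k(\infty)\quad\text{for all }k\in\mathfrak g,\qquad \delta s=h(\infty). \tag{5}$$

Result i) is the following. *Hamilton's equations for the bracket (4) and the energy*

$$H=\tfrac12\exp\bigl(2\langle\log m\rangle-4s\bigr)=\tfrac12J^2 \tag{6}$$

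*are equivalent to Eq. (1) together with $\dot J=0$.*

The proof rests on an identity that holds for all $h,k\in\mathfrak g$:

$$(X_h|f|^2,k)-(X_k|f|^2,h)=(|f|^2,[h,k]). \tag{7}$$

To verify it, put $\varphi=zf$, so that $X_h\varphi=D(h\varphi)$ and $|\varphi|=|f|$ on the UC. Then

$$(X_h|f|^2,k)=\mathrm{Re}\,\langle\overline{k\varphi}\,D(h\varphi)\rangle+\mathrm{Re}\,\langle\bar\varphi\,k\,D(h\varphi)\rangle .$$

The first term is symmetric in $h$ and $k$, because $D=-i\partial_\theta$ is Hermitian on the UC. Antisymmetrizing the second term gives (7).

Now take $h$ from (1). The second term of (7) becomes

$$(X_k|f|^2,h)=J\,X_k\langle\log|f|^2\rangle=2Jk(\infty).$$

The motion (1) at constant $J$ therefore reads

$$(\dot m,k)=(m,[h,k])+2J^2k(\infty),\qquad \dot s=h(\infty).$$

On the other hand, (6) gives $H_m=\widehat{J^2/m}=h$ and $H_s=-2J^2$, so this is the vector (5) generated by $H$. Since (2) is a smooth invertible change of variables, the two systems are equivalent. The same proof, with $\infty$ replaced by $0$, covers a bounded domain fed by a point source, and there no closure condition arises.

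&nbsp;

The rank of the bracket at a point is the dimension of the space of vectors (5). The first half of result ii) explains why zeros and poles enter the problem. *The rank is finite if and only if*

$$f=r\prod_{n=1}^N\frac{z-Z_n}{z-P_n},\qquad |Z_n|,\,|P_n|<1, \tag{8}$$

*for some $N\ge0$.* This is exactly the class of Ref. 5, where the closure condition is $\sum Z_n=\sum P_n$.

The rank is finite precisely when the skew form $(m,[h,k])$ has finite rank. Integration by parts gives

$$(m,[h,k])=\mathrm{Re}\,\langle k\,(2m\,Dh+h\,Dm)\rangle . \tag{9}$$

If $f$ is rational, so is $m$. By the residue theorem the form then depends on finitely many derivatives of $k$ at finitely many points, and its rank is finite.

Conversely, suppose the rank is finite. Then some nonzero polynomial $h$ in $1/z$, without constant term, lies in the kernel. Taking $k=z^{-l}$ and $k=iz^{-l}$ with $l\ge1$ shows that $2m\,Dh+h\,Dm$ contains no positive powers of $z$. Let $m_+$ be the part of the Laurent series of $m$ with positive powers. The rest of $m$ contributes only negative powers, so $2m_+Dh+h\,Dm_+$ is a polynomial in $1/z$. Multiplying by $h$, we see that $D(h^2m_+)$ is a polynomial in $1/z$, and hence so is $h^2m_+$. Thus $m$ is rational.

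The function $f^*(z)=\overline{f(1/\bar z)}$ is analytic and zero-free in the closed disk. Therefore

$$f=m/(Jf^*) \tag{10}$$

continues $f$ meromorphically into the disk, with the same poles there as $m$. This proves (8).

The second half of ii) shows that the bracket does not accommodate arbitrary growth laws. *If a law $v_n=\psi(|\nabla\Phi|)$, at a given constant flux, is Hamiltonian for (4) with any energy whatever, then $\psi$ is proportional to its argument.* In particular, all other exponents of the dielectric breakdown model are excluded.

It suffices to test the ellipses $F=rz+c/z$ with $0<c<r$. Write $m=\sum m_jz^j$ and $k=\sum k_jz^{-j}$. The only nonzero $m_j$ with $j>0$ is $m_2$, so

$$(m,[h,k])=2\,\mathrm{Re}\,m_2(h_0k_2-k_0h_2).$$

The vectors (5) thus form a plane, on which $\delta m_0$ and $\delta s$ are free and $\delta m_2=2m_2\delta s$. Changing $m_0$ alone changes $J$. Hence the Hamiltonian vectors that preserve $J$ are multiples of the vector (1).

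If $X_k$ is the vector of the law $\psi$ and $h$ is as in (1), it follows that $zf(k-\mu h)$ is constant for some real $\mu$. Both $k$ and $h$ are even in $z$ while $zf$ is odd, so $k=\mu h$. This means that $\psi(J/|f|)=\mu J/|f|$ for $r-c\le|f|\le r+c$. These intervals overlap and cover the positive axis, which proves the claim.

&nbsp;

Consider next any closed analytic surface without self-intersections, rational or not. A vector field $\eta(\zeta)$ that is analytic and bounded on the closed exterior pulls back to $\tilde\eta=\eta(F)/\varphi$. These pullbacks are all the elements of $\mathfrak g$ that vanish at infinity. Their bracket (3) is the pullback of $[\eta,y]=y\eta'-\eta y'$. Define

$$\Lambda(\eta)=(m,\tilde\eta)=J\,\mathrm{Re}\,\frac1{2\pi i}\oint\bar\zeta\,\eta'(\zeta)\,d\zeta . \tag{11}$$

When $\eta$ is a negative power of $\zeta$, with the origin inside the surface, this is $J$ times a Richardson moment.

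A Hamiltonian vector (5) that preserves closure can also be written as $\delta F=zfk$, together with some $\delta J$. Since $k(\infty)=\delta s=h(\infty)$, we have $h-k=\tilde y$ for some $y$. Result iii) is the following. *For such vectors $\delta\Lambda(\eta)=\Lambda([y,\eta])$. If two of them are generated by $U_1$ and $U_2$, then*

$$\{U_1,U_2\}=\delta_1a\,\delta_2J-\delta_2a\,\delta_1J-\Lambda([y_1,y_2]). \tag{12}$$

Thus area and flux are conjugate, and the remainder of the symplectic form is the Kirillov form on the moments. The growth itself has $k=h$ and $y=0$, which is Richardson's theorem.

For the first statement, differentiating $\tilde\eta=\eta(F)/\varphi$ gives $\delta\tilde\eta=-[k,\tilde\eta]$. Then (5) yields $\delta\Lambda(\eta)=(m,[h-k,\tilde\eta])$, as claimed.

For the second, note that $\delta_1m=\delta_1J\,|f|^2+JX_{k_1}|f|^2$. Pair this with $k_2$, antisymmetrize, and use (5) on the left and (7) on the right:

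$$(m,[h_1,k_2]+[k_1,h_2])-\lambda_1h_2(\infty)+\lambda_2h_1(\infty)=\delta_1J\,\delta_2a-\delta_2J\,\delta_1a+(m,[k_1,k_2]).$$

Substituting this in the expansion of $\Lambda([y_1,y_2])=(m,[h_1-k_1,h_2-k_2])$ and comparing with (4) gives (12).

&nbsp;

For simple poles everything can be made explicit. Let the $P_n$ be distinct and nonzero, and write

$$f=r+\sum_{n=1}^N\frac{A_n}{z-P_n},\qquad w_n=1/\bar P_n . \tag{13}$$

A residue $A_n$ is allowed to vanish, in which case $P_n$ is a passive marker. Take $q=(s,w_1,\dots,w_N)$ as the position. The residue of $f^*$ at $w_n$ is $-\bar A_nw_n^2$. Evaluating $\langle Jff^*k\rangle$ by residues outside the UC therefore gives

$$(m,k)=p_0k(\infty)-\mathrm{Re}\sum_n p_nw_nk(w_n), \tag{14}$$

where

$$p_n=-J\bar A_nf(w_n),\qquad p_0=Jr\,\mathrm{Re}f(0)=Jr^2\,\mathrm{Re}\prod_n\frac{Z_n}{P_n}. \tag{15}$$

This calculation holds for all $A_n$, whether or not $f$ has zeros in $|z|\ge1$. By the Schwarz integral formula, (14) is equivalent to

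$$m=p_0-\mathrm{Re}\sum_np_nw_n\frac{w_n+z}{w_n-z},\qquad|z|=1. \tag{16}$$

Conversely, suppose that $(q,p)$ makes (16) positive. Then (2) and (10) produce a unique $J$ and a unique zero-free $f$ of the form (13), both depending smoothly on $(q,p)$. The phase space is thus the open set $m>0$ in the cotangent bundle of the positions. Its real dimension is $4N+2$, and it carries the canonical form

$$\alpha=p_0\,ds+\mathrm{Re}\sum_n p_n\,dw_n .$$

The canonical bracket agrees with (4). To see this, let $V_k$ be the vector field on positions with $\dot s=k(\infty)$ and $\dot w_n=-w_nk(w_n)$. Eq. (14) says that $(m,k)=\alpha(V_k)$, and differentiation shows that $[V_h,V_k]=V_{[h,k]}$. The canonical brackets are therefore

$$\{(m,h),(m,k)\}=-(m,[h,k]),\qquad \{s,(m,k)\}=k(\infty),$$

and the chain rule gives (4). The same mechanism produces the peakons of shallow water theory.$^{(14)}$

It follows that (6), with (16) inserted, is the many-body Hamiltonian. Its flow solves (1), and $\dot q=V_h$. Scaling out $r$ and rescaling the time gives the system of zeros and poles of Ref. 5. Since $\dot s>0$, one may also fix $J$ and use $s$ as the time. The Hamiltonian of the pairs $(w_n,p_n)$ is then $-p_0$, the real part of the product in (15) times $-Jr^2$.

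To integrate the system, choose a branch of each $\log w_n$ and continue it along the motion. Put $x_n=rw_n$ and introduce the Hermitian matrix

$$G_{nl}=-\log w_n-\overline{\log w_l}-\log(1-\bar P_nP_l),$$

where the last logarithm is the principal one. In vector notation, define

$$\beta=x-GA,\qquad a=\tfrac12\bigl(r^2-A^\dagger GA\bigr),\qquad I_n=-J\bar A_n. \tag{17}$$

The surface is closed when $\sum A_n=0$. In that case

$$A^\dagger GA=\sum_{j\ge1}\frac1j\Bigl|\sum_lA_lP_l^j\Bigr|^2,$$

so by the area theorem $a$ has its earlier meaning. The $\beta_n$ are the values $F(w_n)$ for a suitable constant of integration. Their conservation, and that of the $A_n$, is known.$^{(4)}$ What is new is their canonical character.

Result iv) is the following. *For every $N$ and at every point of the phase space,*

$$\alpha=J\,da+\mathrm{Re}\sum_nI_n\,d\beta_n,\qquad H=\tfrac12J^2 . \tag{18}$$

*Hence $(a,\beta;J,I)$ are canonical local coordinates everywhere. The actions $J$, $\mathrm{Re}\,I_n$ and $\mathrm{Im}\,I_n$ are $2N+1$ single-valued, independent integrals in involution. The motion is $\dot a=J$, with $\beta$, $J$ and $I$ constant.*

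The generating function is $JW$, where

$$W(q,A)=\tfrac12r^2-\mathrm{Re}\,A^\dagger x+\tfrac12A^\dagger GA . \tag{19}$$

Since $G_{nl}$ is a branch of $-\log(w_n\bar w_l-1)$, we have

$$\tfrac12A^\dagger dG\,A=-\mathrm{Re}\sum_{n,l}\frac{\bar A_nA_l\,dw_n}{w_n-P_l}.$$

Also $f(0)=r-\sum A_n\bar w_n$. The differential of $W$ at fixed $A$ is therefore

$$d_qW=r\,\mathrm{Re}f(0)\,ds-\mathrm{Re}\sum_n\bar A_nf(w_n)\,dw_n=\alpha/J. \tag{20}$$

Its differential at fixed $q$ is $-\mathrm{Re}\,(dA^\dagger\beta)$. As $a=W+\mathrm{Re}\,A^\dagger\beta$, we obtain $da=\alpha/J+\mathrm{Re}\,A^\dagger d\beta$, which is (18). Finally, $d\alpha$ is nondegenerate, and by (18) it is the pullback of the standard symplectic form in the same dimension. The Jacobian of the transformation therefore never vanishes. This proves iv).

Closure is now the vanishing of the total momentum $\sum I_n$. At unit flux one may use $J$ itself as the Hamiltonian, and a linear canonical change turns it into $\sum\omega_jJ_j$ for any nonzero real frequency vector. This is the form sought in Ref. 5. That paper also asks whether the derivative along the flow of zeros and poles can have a vanishing eigenvalue. It always has one, since the ratios $\beta_n/A_n$ are independent of $r$ and are annihilated by it. By (18), this is no obstruction to integrability.

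&nbsp;

The zeros can be eliminated altogether, because they are encoded in the velocities of the poles. By polynomial interpolation, every velocity $\dot q$ equals $V_k$ for some $k\in\mathfrak g$. For any $A$, with $f$ given by (13), Eqs. (14) and (20) show that the rate of change of $W$ at fixed $A$ is

$$\dot W(A)=r\dot r-\mathrm{Re}\,A^\dagger\dot x+\tfrac12A^\dagger\dot GA=\langle|f|^2\,\mathrm{Re}\,k\rangle . \tag{21}$$

Call $\dot q$ timelike if $\dot G$ is positive definite and the minimum of (21) over $A$,

$$\ell(q,\dot q)=r\dot r-\tfrac12\,\dot x^\dagger\dot G^{-1}\dot x , \tag{22}$$

is positive. The logarithms drop out of $\dot G$, so $\ell$ is a rational function. As a minimum of linear functions of $\dot q$, it is concave and homogeneous of degree one on the timelike cone. In this sense it is a Lorentz–Finsler line element.

The first half of result v) is the following. *The map from states to velocities is a diffeomorphism of the whole phase space onto the set of all timelike $(q,\dot q)$, with inverse*

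$$A=\dot G^{-1}\dot x,\qquad J=\ell . \tag{23}$$

*The growth is the Euler–Lagrange flow of $L=\ell^2/2$, and $a$ is its proper time.*

For a Hamiltonian motion $\dot q=V_h$ with $\mathrm{Re}\,h>0$, so (21) shows that $\dot q$ is timelike. The equation $\dot\beta=0$ says that the actual $A$ is the minimizer $\dot G^{-1}\dot x$. Then $\ell=\langle|f|^2\mathrm{Re}\,h\rangle=J$.

Conversely, let $\dot q=V_k$ be timelike, and define $A$ and $J$ by (23). We must show that $f$ is zero-free in $|z|\ge1$. The argument is the classical one for orthogonal polynomials and rational functions.$^{(15)}$ Let $E$ be the complex span of $1$ and the $1/(z-P_n)$, and let $E_0$ be the subspace of functions that vanish at infinity. The timelike condition says that $\|g\|^2=\langle|g|^2\mathrm{Re}\,k\rangle$ is positive definite on $E$, and the minimizer $f$ is orthogonal to $E_0$.

Suppose that $f(Z)=0$ with $|Z|\ge1$. Then $g=f/(z-Z)$ lies in $E_0$, and $zg=f+Zg$ lies in $E$. Hence

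$$\|g\|^2=\|zg\|^2=\|f\|^2+|Z|^2\|g\|^2>\|g\|^2,$$

which is impossible.

So $(q,A,J)$ is a point of the phase space. The tangent vector there with velocity $\dot q$ and $\dot A=\dot J=0$ has $\dot\beta=0$ and $\dot a=\ell=J$. By iv) it is the Hamiltonian vector. This proves the bijection, and both directions are smooth.

Since $A$ is the minimizer, (20) gives $\partial\ell/\partial\dot q=p/J$. Hence $\partial L/\partial\dot q=p$ and $\alpha(\dot q)-L=J^2/2=H$. Thus $L$ is the Legendre transform of $H$, and the Euler–Lagrange equations are Hamilton's equations.

The second half of v) is a global statement. Fix two positions, including the branches of $\log w_n$, and let $\Delta$ denote the change between them. *Every continuously differentiable timelike path that joins them satisfies*

$$\int\ell\,dt\le\tfrac12\Bigl[\Delta(r^2)-\Delta x^\dagger(\Delta G)^{-1}\Delta x\Bigr], \tag{24}$$

*with equality if and only if the path is a Laplacian growth, up to a change of time. At most one growth trajectory joins the two positions, and its residues are $A_*=(\Delta G)^{-1}\Delta x$.*

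Indeed, $\Delta G=\int\dot G\,dt$ is positive definite. By the definition of $\ell$, we have $\ell\le\dot W(A_*)$ at every instant, and the integral of $\dot W(A_*)$ is the right-hand side of (24). Equality forces $A_*$ to be the minimizer at all times. By the preceding argument the path is then the trajectory with residues $A_*$. Conversely, on a trajectory $\Delta\beta=0$ gives $A=A_*$, and equality holds. In particular, (24) expresses the area gained in terms of the end positions alone.

Cusps also acquire a geometric meaning. Along the motion $\dot s=h(\infty)=J\langle|f|^{-2}\rangle$, so

$$\frac{r\dot r}{\ell}=\Bigl\langle\prod_n\frac{|z-P_n|^2}{|z-Z_n|^2}\Bigr\rangle . \tag{25}$$

As long as the poles keep away from the UC, this diverges exactly when a zero approaches the UC. A cusp forms when the velocity reaches the light cone.

&nbsp;

As an illustration, take the symmetric pair $P_1=-P_2=P$ with $0<P<1$, and $A_1=-A_2=A$ real. This surface is closed. With $\Gamma=\log[(1+P^2)/(1-P^2)]$, Eq. (22) becomes

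$$\ell=r\dot r-\frac1{\dot\Gamma}\Bigl[\frac{d}{dt}\frac rP\Bigr]^2 .$$

The constants are $A$ and $b=\mathrm{Re}\,\beta_1$, and (17) gives the complete solution:

$$r=P(b+A\Gamma),\qquad \tfrac12r^2-A^2\Gamma=a(0)+Jt,\qquad Z_{1,2}^2=P^2-\frac{2A}{b+A\Gamma}.$$

The variable $P$ increases with time, because $\mathrm{Re}\,h>0$.

If $A>0$, then $Z^2$ increases but stays below $P^2$. The zeros never reach the UC, and $a\to\infty$ as $P\to1$, so the geodesic is timelike forever. If $A<0$, then $Z^2$ reaches $1$ at some $P<1$, and the geodesic meets the light cone in a finite time. These are the stable and unstable cases of Ref. 5.

&nbsp;

In summary, Laplacian growth is Hamiltonian for the bracket (4) and the energy (6), whatever the analytic surface. The rational maps are the points of finite rank. For any number of simple nonzero poles, (15) gives the momenta, (17) the action-angle variables and (22) the Lagrangian. These results hold as long as $f$ is zero-free on and outside the UC; as usual, a physical surface must also be free of self-intersections. Multiple poles and poles at the origin are covered by i)–iii), but I have not written canonical coordinates for them. Nor do I claim that the map to action-angle variables is globally one-to-one. Two questions suggest themselves: i) Do maximizers of $\int\ell\,dt$ that contain lightlike arcs give a meaningful continuation past a cusp? ii) Can the invariant Liouville measure of $d\alpha$ support the statistical theory proposed in Ref. 6?

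&nbsp;
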